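\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\title{Flat Cyclotomic Polynomials: Short Proofs by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
The \emph{height} $A(n)$ of the cyclotomic polynomial $\Phi_n(x)$ is the largest absolute value of a coefficient, and $\Phi_n(x)$ is \emph{flat} when $A(n)=1$. Let $p<q<r<s$ be primes with $r\equiv\pm1\pmod{pq}$ and $s\equiv\pm1\pmod{pqr}$. Elder showed, by a long case analysis, that $\Phi_{pqrs}(x)$ is flat exactly when $q\equiv-1\pmod p$.

We give a short proof, which also determines the height (Theorem \ref{main}): for odd $p$, it is $2$ if $q\equiv1\pmod p$ and $\min(\lambda,p-\lambda)$ otherwise, where $0<\lambda<p$ is the inverse of $q$ modulo $p$. This disproves Elder's conjecture that the height is always $2$ in the non-flat case. We also give short proofs of the other three principal results of his paper: extended periodicity (Theorem \ref{periodicity}), the flatness of Broadhurst's ternary family (Theorem \ref{broadhurst}), and the non-flatness of the analogous family of order 5 (Theorem \ref{quinary}).
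\end{abstract}

\section{Introduction}

Write the $n$th cyclotomic polynomial as $\Phi_n(x)=\sum_ia_n(i)x^i$, with $a_n(i)=0$ unless $0\le i\le\varphi(n)$. We take three standard facts for granted. For $n>1$ and a prime $s\nmid n$,
\begin{equation}
a_n(i)=a_n(\varphi(n)-i),\qquad \Phi_{ns}(x)=\frac{\Phi_n(x^s)}{\Phi_n(x)},\label{standard}
\end{equation}
and $\Phi_{2n}(x)=\Phi_n(-x)$ for odd $n>1$.

\begin{defn}
Let $V_n=\{a_n(i):i\in\Z\}$ and $A(n)=\max_i|a_n(i)|$. We write $[x^k]f$ for the coefficient of $x^k$ in a power series $f$, and $\ind(\cdot)$ for the indicator of a condition.
\end{defn}

For $n>1$, the inverse cyclotomic polynomial $\Psi_n(x)=(x^n-1)/\Phi_n(x)$ of Moree \cite{Mor09} gives the expansion
\[\frac1{\Phi_n(x)}=-\frac{\Psi_n(x)}{1-x^n}=\sum_{k\ge0}c_n(k)x^k.\]
The sequence $c_n$ has period $n$, and we extend it periodically to $\Z$. Then
\begin{align}
c_n(k)&=0\qquad\text{for }-\varphi(n)<k<0,\label{czero}\\
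c_n(k)&=-c_n(-\varphi(n)-k),\label{cflip}\\
\sum_ia_n(i)c_n(k-i)&=0.\label{csum}
\end{align}
The first two hold because $\Psi_n$ has degree $n-\varphi(n)$ and $x^{n-\varphi(n)}\Psi_n(1/x)=-\Psi_n(x)$. The third holds for large $k$ by definition, and hence for all $k$.

The main result of Elder \cite{Eld} is the criterion for order 4 stated in the abstract. His proof sorts the exponents of $\Phi_{pqrs}$ modulo $s$ and then modulo $r$. This leaves a family of remainders modulo $\Phi_{pq}$, which he computes explicitly in six ranges with subcases, comparing their sets of exponents. We know of no other earlier proof.

Our proof computes no remainders. One identity removes both $r$ and $s$ and leaves a partial sum of a convolution. The complete convolution is zero, so we may sum on whichever side of the cut is simpler. One side always involves at most $p$ coefficients of $\Phi_{pq}$, and these are controlled by the fact that the numerical semigroup generated by $p$ and $q$ is closed under addition.

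Sections \ref{binarysec}--\ref{periodsec} contain the preliminaries and periodicity. Sections \ref{ternarysec}, \ref{quatsec} and \ref{quinsec} treat orders 3, 4 and 5; Section \ref{ternarysec} is not used later. The references are given for credit, and no proof depends on them.

\section{Binary Cyclotomic Polynomials}\label{binarysec}

Let $p<q$ be primes. The coefficients of
\begin{equation}
\Phi_{pq}(x)=\frac{(1-x)(1-x^{pq})}{(1-x^p)(1-x^q)}\label{pq}
\end{equation}
are well understood \cite{LL}. We use their description by a semigroup, as in \cite{Mor14}.

\begin{defn}
Let $S=\{ip+jq:i,j\ge0\}$, and let $\chi(y)=\ind(y\in S)$ for $y\in\Z$. Let $0<\lambda<p$ be the inverse of $q$ modulo $p$, and put $\nu=\min(\lambda,p-\lambda)$. Let $\beta(y)$ be the least nonnegative residue of $\lambda y$ modulo $p$.
\end{defn}

The least element of $S$ congruent to $y$ modulo $p$ is $q\beta(y)$. Thus $y\in S$ if and only if $y\ge q\beta(y)$, and
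\begin{equation}
\sum_y\chi(y)x^y=\frac{1+x^q+\dotsb+x^{(p-1)q}}{1-x^p}=\frac{\Phi_{pq}(x)}{1-x}.\label{semigroup}
\end{equation}
Hence $a_{pq}(y)=\chi(y)-\chi(y-1)$, and \emph{every sum of consecutive coefficients of $\Phi_{pq}$ is $0$ or $\pm1$}.

\begin{lem}\label{window}
Among any $p-1$ consecutive terms $a_{pq}(y)$, at most $\nu$ equal $1$ and at most $\nu$ equal $-1$. If $q\equiv-1\pmod p$, then $a_{pq}(y)=-1$ only when $y\equiv1\pmod p$.
\end{lem}
\begin{proof}
On an interval $K-p<y\le K$, the function $\chi$ agrees with $\ind(q\beta(y)\le K)$, which has period $p$. The difference $\beta(y)-\beta(y-1)$ is negative in the $\lambda$ residue classes with $\beta(y)<\lambda$, and positive in the other $p-\lambda$. So the periodic function can step up only in the former classes and down only in the latter. Over a period it takes equally many steps of each kind, hence at most $\nu$ of each. If $q\equiv-1\pmod p$, then $\lambda=p-1$, and the only class allowing a step down is $\beta(y)=p-1$, that is, $y\equiv1\pmod p$.
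\end{proof}

We record two more consequences of \eqref{pq}. First, for $0\le k<pq$,
\begin{equation}
c_{pq}(k)=\ind(0\le k<p)-\ind(q\le k<q+p).\label{cpq}
\end{equation}
Second, suppose $q=hp+1$. Substituting $1-x=(1-x^q)-x(1-x^{hp})$ in \eqref{pq} gives, for $0\le y<pq$,
\begin{equation}
a_{pq}(y)=\ind(p\mid y)-\ind(y\in G),\qquad G=\{1,1+p,\dotsc,q-p\}+q\Z.\label{G}
\end{equation}

\section{General Setup}

\begin{defn}
For $n>1$ and integers $w,I,k$, let
\[B_{n,w}(I,k)=\sum_{i\le I}a_n(i)\,c_n(k-iw).\]
\end{defn}
This depends on $w$ and $k$ only modulo $n$. By \eqref{standard} and \eqref{cflip}, for any prime $s\nmid n$,
\begin{equation}
a_{ns}(k)=B_{n,s}(\lfloor k/s\rfloor,k),\qquad B_{n,-w}(I,k)=-B_{n,w}(I,-\varphi(n)-k).\label{block}
\end{equation}
These identities are known. For $n=pq$ the first is Kaplan's lemma \cite{Kap07}. Al-Kateeb, Hong and Lee \cite{AHL} state both in general, in the language of blocks of coefficients, along with a form of the symmetry \eqref{bflip} below.

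\section{Periodicity}\label{periodsec}

Kaplan \cite{Kap10} showed in 2010 that, for primes $s>n$, the set $V_{ns}$ depends only on $s$ modulo $n$. Elder \cite[Section 6]{Eld} allowed a change of sign and lowered the threshold to $n-\varphi(n)$. As in \cite[Section 7.3]{Eld}, that threshold will come from the degree of $\Psi_n$.

\begin{prop}\label{values}
If $n>1$ and $s>n-\varphi(n)$ is a prime not dividing $n$, then $V_{ns}=\{B_{n,s}(I,k):I,k\in\Z\}$.
\end{prop}
\begin{proof}
One inclusion is \eqref{block}. For the other, induct on $I$; the value is $0$ for $I<0$. Change $k$ by a multiple of $n$ so that $0\le k-Is<n$. If $k-Is<s$, then $B_{n,s}(I,k)=a_{ns}(k)$. Otherwise $c_n(k-Is)=0$ by \eqref{czero}, so $B_{n,s}(I,k)=B_{n,s}(I-1,k)$.
\end{proof}

\begin{thm}\label{periodicity}
If $n>1$ and the primes $t>s>n-\varphi(n)$ satisfy $s\equiv\pm t\pmod n$, then $V_{ns}=\pm V_{nt}$, with matching signs. In particular, $A(ns)=A(nt)$.
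\end{thm}
\begin{proof}
Neither prime divides $n$, since it would then divide the other. Apply Proposition \ref{values} and the second identity in \eqref{block}.
\end{proof}

For $n=1$ both heights are $1$.

\section{Ternary Cyclotomic Polynomials}\label{ternarysec}

The next theorem was conjectured by Broadhurst and proved by Elder \cite[Section 8.3]{Eld}, who expands an auxiliary pseudocyclotomic polynomial in full. According to \cite[Section 3.2]{San}, Zhang published the one-sided bound $a_{pqr}(k)\le1$ for $r\equiv w\pmod{pq}$ in 2017. We obtain both bounds by counting arcs on a circle.

\begin{thm}\label{broadhurst}
Suppose that the primes $p<q<r$ and the integer $w\ge1$ satisfy $p\equiv1\pmod w$, $q\equiv1\pmod{pw}$ and $r\equiv\pm w\pmod{pq}$. Then $\Phi_{pqr}(x)$ is flat.
\end{thm}
\begin{proof}
By \eqref{block}, it suffices to show $|B_{pq,w}(I,k)|\le1$ for $0\le I\le\varphi(pq)$. Put
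\[p=dw+1,\qquad q=hp+1,\qquad E=(q-1)/w,\qquad D=dq+E.\]
Then $p\mid E$, $1\le d<p\le E$ and $wD=pq-1$. We work on the circle $\Z/pq\Z$, where $(y,z]$ denotes the arc $y+1,\dotsc,z$. Distinct points of the set $G$ in \eqref{G} are at least $p$ apart. Moreover:
\begin{quote}
$(*)$ The points of $G$ congruent to $j$ modulo $p$ are $jq-\alpha p$ with $1\le\alpha\le h$. They lie strictly between $(j-1)q$ and $jq$.
\end{quote}

On the circle, $wD=-1$ and $qD=dq$. So by \eqref{cpq}, the function $i\mapsto c_{pq}(k-iw)$ is $1$ at the points $P_t=(t-k)D$, is $-1$ at the points $M_t=P_t+dq$, where $0\le t<p$, and is zero elsewhere. We have $P_t\in G$ if and only if $M_t\in G$. Since $P_t\equiv P_0+td$ and $M_t\equiv P_t+d\pmod p$, exactly one $P_u$ is a multiple of $p$, and the only multiple of $p$ among the $M_t$ is $M_{u-1}$, with subscripts read modulo $p$. If $\theta$ is the indicator of $(-1,I]$, then \eqref{G} gives
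\[B_{pq,w}(I,k)=\theta(P_u)-\theta(M_{u-1})+\sum_{P_t\in G}\bigl(\theta(M_t)-\theta(P_t)\bigr)=N(0)-N(I+1),\]
where $N(y)$ counts the arcs containing $y$ among
\[L_*=(M_{u-1},P_u]\qquad\text{and}\qquad L_t=(P_t,M_t]\quad(P_t\in G).\]

The arcs $L_t$ are disjoint. Indeed, if $0<t'-t=jw+v$ with $0\le v<w$, then $0\le j\le d$ and $P_{t'}-P_t=vD-j$. The spacing of $G$ excludes $v=0$, and otherwise $dq<vD-j<pq-dq$. Thus $0\le N\le2$, and it is enough to show that either $N\le1$ everywhere or $N(0)=1$.

\emph{The case $u=0$.} Here $L_*$ is the complement of $(P_0,P_0+dhp]$. By $(*)$, an arc $L_t$ contains $0$ exactly when $P_t\equiv-j\pmod p$ with $0\le j<d$, which means $t=jw$ and $P_t=P_0-j$. Again by $(*)$, this point lies in $G$ exactly when $P_0=-(jh+\alpha)p$ with $1\le\alpha\le h$. Hence $0$ lies in some $L_t$ exactly when $-P_0\in\{p,2p,\dotsc,dhp\}$, that is, when $0\notin L_*$. So $N(0)=1$.

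\emph{The case $u>0$.} Here $L_*$ has length $E$, and we may assume that it meets some $L_t$. Write $u-t=jw+v$ with $1\le v\le w$, so that $-d\le j<d$. After translation by $-P_t$, the two arcs are $((v-1)D+dq-j,\;vD-j]$ and $(0,dq]$. They can meet in only two ways.
\begin{itemize}
\item If $v=1$ and $j\ge1$, then $M_t=M_{u-1}+j\equiv j\pmod p$. By $(*)$ we may take $j\le M_t<dq$. So $0\in L_t$ and $L_*\subset(0,D)$.
\item If $v=w$ and $j\le-2$, put $i=-j-1<d$. Then $P_t=P_u-i\equiv-i\pmod p$. By $(*)$ we may take $-dq<P_t<-i$. So $0\in L_t$ and $L_*\subset(-D,0)$.
\end{itemize}
Since $D<pq$, both give $N(0)=1$.
\end{proof}

\section{Quaternary Cyclotomic Polynomials}\label{quatsec}

In 2010, Kaplan \cite{Kap10} found the first infinite flat family of order 4, namely $\Phi_{3\cdot5\cdot31\cdot s}$ for primes $s\equiv-1\pmod{465}$. Elder's generalization \cite[Section 9]{Eld} is the first assertion below. The second appears to be new.

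\begin{thm}\label{main}
Suppose that the primes $p<q<r<s$ satisfy $r\equiv\pm1\pmod{pq}$ and $s\equiv\pm1\pmod{pqr}$. Then $\Phi_{pqrs}(x)$ is flat if and only if $q\equiv-1\pmod p$. More precisely, for odd $p$,
\[A(pqrs)=\begin{cases}2&\text{if }q\equiv1\pmod p,\\ \min(\lambda,p-\lambda)&\text{otherwise.}\end{cases}\]
\end{thm}

\subsection{Removing $r$ and $s$}

Fix an odd $m>1$, and abbreviate $\Phi_m,a_m,c_m,\varphi(m)$ to $\Phi,a,c,\varphi$. Put $J'=\varphi-1-J$ for any integer $J$. Like Elder, we use the truncations $e_J(x)=\sum_{j\le J}a(j)x^j$, but we divide them by $\Phi$ as power series.

\begin{defn}
For $0\le J<\varphi$ and $I,k\in\Z$, let
\[b_J(k)=B_{m,1}(J,k)=\sum_{j\le J}a(j)c(k-j),\qquad T(I,J,k)=\sum_{i\le I}a(i)b_J(k-i).\]
Let $H(m)$ be the largest value of $|T|$.
\end{defn}

Both $b_J$ and $T$ have period $m$ in $k$. By \eqref{czero}, for $k\ge0$,
\begin{equation}
b_J(k)=[x^k]\frac{e_J}{\Phi},\qquad\text{and}\qquad T(I,J,k)=[x^k]\frac{e_Ie_J}{\Phi}\quad\text{if }I+J<\varphi.\label{series}
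\end{equation}
Using \eqref{cflip}, the substitution $i=\varphi-j$, and then \eqref{csum}, we get
\begin{equation}
b_J(-k)=-\sum_{i>J'}a(i)c(k-i)=b_{J'}(k).\label{bflip}
\end{equation}
Equation \eqref{csum} also gives $\sum_ia(i)b_J(k-i)=0$. So $T$ vanishes unless $0\le I<\varphi$, and
\[T(I,J,k)=-\sum_{i>I}a(i)b_J(k-i)=-T(I',J',\varphi-k).\]
One of $I+J$ and $I'+J'$ is less than $\varphi$. Therefore, \emph{in bounding $H(m)$ we may assume $I\ge0$, $I+J<\varphi$ and $0\le k<m$}.

\begin{prop}\label{reduction}
If $r\equiv\pm1\pmod m$ and $s\equiv\pm1\pmod{mr}$ are odd primes, then $A(mrs)=H(m)\max_l|c(l)|$.
\end{prop}
\begin{proof}
Put $n=mr$. By parity, $r>m$ and $s>n$. By Proposition \ref{values} and \eqref{block}, $A(ns)$ is the largest value of $|B_{n,1}|$. By \eqref{csum}, the values of $-B_{n,1}$ are the sums
\[Z=\sum_{y\le Lr+J}c_n(y)\,a_n(Lr+K-y),\qquad K,L\in\Z,\quad 0\le J<r.\]
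From $1/\Phi_n(x)=\Phi(x)/\Phi(x^r)$ we read off $c_n(lr+j)=c(l)a(j)$ for $0\le j<r$; by periodicity this holds for all $l\in\Z$. Grouping the terms of $Z$ by $l$ and using $\Phi(x)\Phi_n(x)=\Phi(x^r)$ gives
\begin{equation}
Z=\sum_{l<L}c(l)\,[x^{K+(L-l)r}]\Phi(x^r)+c(L)\tau,\qquad \tau=[x^K]\Bigl(\Phi(x^r)\frac{e_J(x)}{\Phi(x)}\Bigr).\label{Z}
\end{equation}
Let $I=\lfloor K/r\rfloor$. If $J\ge\varphi$, then $\tau=[x^K]\Phi(x^r)$. If $J<\varphi$, then \eqref{series} and \eqref{bflip} give
\[\tau=\sum_{i\le I}a(i)b_J(K-ir)=\begin{cases}T(I,J,K)&\text{if }r\equiv1\pmod m,\\ T(I,J',-K)&\text{if }r\equiv-1\pmod m.\end{cases}\]

If $r\nmid K$, the sum in \eqref{Z} vanishes and $Z=c(L)\tau$. For each $I$, the integers $K$ strictly between $Ir$ and $(I+1)r$ cover all classes modulo $m$. So the largest $|Z|$ arising in this way is $H(m)\max|c|$.

If $K=Ir$, then $\tau$ is $0$ or $a(I)$, because $T(I,J,I)=[x^I]e_J$ by the first part of \eqref{series}, and likewise for $J'$. So for $I_0=I$ or $I_0=I-1$,
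\[Z=\sum_{i>I_0}a(i)c(L+I-i)=-T(I_0,0,L+I),\]
and $|Z|\le H(m)$.
\end{proof}

\subsection{The upper bound}

Let $m=pq$ with $2<p<q$. We first describe $b_J$ as a second difference of an indicator function, a device familiar from work on order 3 \cite{Bac10,BM}.

\begin{lem}\label{shape}
For $0\le J<\varphi$ we have $b_J(0)=1$, and for $0<y<pq$,
\[b_J(y)=\begin{cases}
\chi(J)-\chi(y)&\text{if }J<y<J+p,\\
-\ind(q\mid y)&\text{if }J+p\le y\le J+q,\\
\chi(y-p-q)-\chi(J)&\text{if }J+q<y<J+p+q,\\
0&\text{otherwise.}
\end{cases}\]
\end{lem}
\begin{proof}
The coefficients of $e_J/(1-x)$ are $\chi_J(y)=\chi(\min(y,J))$. By \eqref{pq} and \eqref{series}, for $0\le y<pq$,
\[b_J(y)=\chi_J(y)-\chi_J(y-p)-\chi_J(y-q)+\chi_J(y-p-q).\]
With $\chi$ in place of $\chi_J$, the right side is $\ind(y=0)$ by \eqref{semigroup}. For $y<J+p$, this replacement can change only the first term, which gives the claim in that range. For $y\ge J+p$, the first two terms cancel. The last two give the remaining cases, since \eqref{semigroup} shows that $\chi(y-q)-\chi(y-p-q)=\ind(q\mid y)$ for $0<y<pq$.
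\end{proof}

In particular $|b_J|\le1$. By \eqref{block}, this recovers Kaplan's theorem \cite{Kap07} that $\Phi_{pqr}$ is flat when $r\equiv\pm1\pmod{pq}$.

\begin{prop}\label{upper}
We have $H(pq)\le\max(\nu,2)$. If $q\equiv-1\pmod p$, then $H(pq)\le1$.
\end{prop}
\begin{proof}
Let $T=T(I,J,k)$ with $I\ge0$, $I+J<\varphi$ and $0\le k<pq$. If $k\le J$, then $T=[x^k]e_I$ by \eqref{series}, and $|T|\le1$. So let $k>J$ and $M=k-I$. Summing over $0\le y<pq$, we have $\sum_yb_J(y)a(k-y)=[x^k]e_J=0$, and hence
\begin{equation}
T=\sum_{y\ge M}b_J(y)a(k-y)=-\sum_{y<M}b_J(y)a(k-y).\label{twosides}
\end{equation}
We may assume $M>0$, since otherwise $T=0$. The interval $[J+p,J+q]$ contains at most one multiple of $q$. Call it $y_0$, or put $y_0=J+p$ if there is none.

If $M>y_0$, use the first sum in \eqref{twosides}. Only the $p-1$ integers $J+q<y<J+p+q$ can contribute, and there the nonzero values of $b_J$ are all $1$ or all $-1$. So $|T|\le\nu$ by Lemma \ref{window}.

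If $M\le y_0$, use the second sum. It gives
\[-T=a(k)\pm\sum_{y\in W}a(k-y),\qquad W=\{y: J<y<\min(M,J+p),\ \chi(y)\ne\chi(J)\},\]
with the plus sign when $J\in S$. If $W$ is empty, then $|T|\le1$. Otherwise, split $W$ into maximal runs of consecutive integers. The coefficient $a(y)$ has the same nonzero value at the start of every run, so Lemma \ref{window} allows at most $\nu$ runs. Each run contributes a sum of consecutive coefficients, hence $0$ or $\pm1$.

It remains to absorb $a(k)$ into the first run, $u\le y<v$. Put $\delta_z(y)=\chi(y)-\chi(y-z)$. As $S$ is closed under addition, $\delta_z$ takes only the values $0$ and $1$ when $z\in S$. Together, $a(k)$ and the first run contribute
\[R=a(k)\pm\bigl(\chi(k-u)-\chi(k-v)\bigr)=\begin{cases}
\delta_u(k)-\delta_{v-1}(k-1)&\text{if }J\notin S,\\
\delta_v(k)-\delta_{u-1}(k-1)&\text{if }J\in S.
\end{cases}\]
In the first case $u,v-1\in S$, and in the second $u-1\in S$. Thus $|R|\le1$ and $|T|\le\nu$, unless $J\in S$ and $v\notin S$.

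In that event $v=\min(M,J+p)$, so there is only one run, and $-2\le R=-T\le1$. This proves the first claim. Finally, $R=-2$ forces $a(k)=-1$, $k-u\notin S$ and $k-v\in S$, while $a(u)=-1$ by the choice of $u$. If $q\equiv-1\pmod p$, Lemma \ref{window} then gives $p\mid k-u$. But $k-u>k-v\ge0$, so $k-u\in S$, a contradiction. Since $\nu=1$ for such $q$, the second claim follows.
\end{proof}

\subsection{The lower bound}

The following test plays the role of Elder's forbidden binomials \cite[Section 8.6]{Eld}.

\begin{lem}\label{test}
For any odd $m>1$ and any $i,j\ge1$ with $i+j\le\varphi(m)$,
\[H(m)\ge|a_m(i)a_m(j)-a_m(i+j)|.\]
\end{lem}
\begin{proof}
Take $I=i-1$ and $J=j-1$ in \eqref{series}, and read off the coefficient of $x^{i+j}$ in
\[\frac{e_Ie_J}{\Phi}=e_I+e_J-\Phi+\frac{(\Phi-e_I)(\Phi-e_J)}{\Phi}.\qedhere\]
\end{proof}

\begin{prop}\label{lower}
For odd primes $p<q$ we have $H(pq)\ge\nu$. If $q\equiv1\pmod p$, then $H(pq)\ge2$.
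\end{prop}
\begin{proof}
If $q\equiv1\pmod p$, then $q>2p$, and \eqref{G} gives $a(p+1)=a(q-p)=a(q+1)=-1$. So $H(pq)\ge2$ by Lemma \ref{test}.

In general, take $J=(\nu-1)q\le(p-3)q/2$. For $J-p<y<J+q$, the function $\chi$ agrees with the periodic function $\psi(y)=\ind(\beta(y)<\nu)$. Choose $K\equiv J\pmod p$ with $2J-p+2\le K\le2J+1$. Then $\beta(K-y)\equiv\nu-1-\beta(y)\pmod p$, so $\psi(K-y)=\psi(y)$. It follows that
\[a(K-y)=\psi(y)-\psi(y+1)\qquad\text{for }J-p<y\le J.\]
Put $k=K+p+q<pq$ and $I=k-J-q-1$. Only the third range of Lemma \ref{shape} contributes to $T(I,J,k)$, so
\[T(I,J,k)=\sum_{J-p<y\le J}(\chi(y)-1)\,a(K-y)=\sum_{y\bmod p}(1-\psi(y))\,\psi(y+1).\]
Since $|\beta(y+1)-\beta(y)|\ge\nu$, we have $\psi(y)\psi(y+1)=0$. The last sum is therefore $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For odd $p$, Proposition \ref{reduction} and \eqref{cpq} give $A(pqrs)=H(pq)$. As $\nu=1$ exactly when $q\equiv\pm1\pmod p$, Propositions \ref{upper} and \ref{lower} give the stated height. For $p=2$, we always have $q\equiv-1\pmod p$, and $A(2qrs)=A(qrs)=1$ by the remark after Lemma \ref{shape}, since $s\equiv\pm1\pmod{qr}$.
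\end{proof}

\subsection{Elder's conjecture on the height}

At the end of \cite[Section 9]{Eld}, Elder conjectured that every non-flat polynomial in Theorem \ref{main} has height $2$. The theorem confirms this for $p\le5$ and, with Dirichlet's theorem on primes in progressions, refutes it for every $p\ge7$. For example, $A(7\cdot19\cdot797\cdot s)=3$ for all primes $s\equiv\pm1\pmod{106001}$.

In the same way, every positive integer is the height of a cyclotomic polynomial of order 4. For work on which heights occur in order 3, see \cite{KMSZ,Bac26}.

\section{Quinary Cyclotomic Polynomials}\label{quinsec}

Elder \cite[Section 10]{Eld} showed that continuing the chain of congruences to a fifth prime never gives a flat polynomial. This now follows from Lemma \ref{test}.

\begin{thm}\label{quinary}
Suppose that the odd primes $p<q<r<s<t$ satisfy $r\equiv\pm1\pmod{pq}$, $s\equiv\pm1\pmod{pqr}$ and $t\equiv\pm1\pmod{pqrs}$. Then $\Phi_{pqrst}(x)$ is not flat.
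\end{thm}
\begin{proof}
Choose $g\in\{q+1,q+2\}$ not divisible by $p$. Then $q<g<q+p$ and $g\notin S$. By \eqref{block} and \eqref{cpq}, $a_{pqr}(g)=c_{pq}(g)=-1$.

Let $b_q$ be the sequence of Lemma \ref{shape} with $J=q$, so that $b_q(0)=b_q(g)=1$. By \eqref{block}, for $qr\le k<(q+1)r$,
\[a_{pqr}(k)=\begin{cases}b_q(k)&\text{if }r\equiv1\pmod{pq},\\ -b_q(-\varphi(pq)-k)&\text{if }r\equiv-1\pmod{pq}.\end{cases}\]
This range of $k$ has length $r\ge2pq-1\ge pq+g$, so it contains integers $j$ and $j+g$ with $a_{pqr}(j)=a_{pqr}(j+g)=\pm1$. Proposition \ref{reduction} and Lemma \ref{test}, with $m=pqr$, now give
\[A(pqrst)\ge H(pqr)\ge|a_{pqr}(g)a_{pqr}(j)-a_{pqr}(j+g)|=2.\qedhere\]
\end{proof}

\end{document}
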